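\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gal}[2]{\mathrm{Gal}(#1/#2)}

\title{Cyclotomic units and the Iwasawa $\mu$-invariant\\ of an arbitrary number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field containing the $2p$-th roots of unity. We prove that, modulo any power of $p$, the cup products with one fixed sequence of cyclotomic $p$-units are dense in the $p$-split Iwasawa module of $K(\mu_{p^\infty})$. It follows that Iwasawa's $\mu=0$ conjecture is equivalent to the solubility of an explicit family of norm equations. For $p=2$ these are Pell equations. The conjecture itself is not proved.
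\end{abstract}

\section{Introduction}

Iwasawa conjectured that the $\mu$-invariant $\mu(K)$ of the cyclotomic $\Z_p$-extension of a number field $K$ always vanishes. This is known for abelian $K$ by Ferrero and Washington \cite{FW}, and it passes to finite Galois $p$-extensions of totally imaginary fields by Iwasawa \cite{Iw}. It is a recurring hypothesis in work on the equivariant Tamagawa Number Conjecture (eTNC). For example, let $K$ be abelian over an imaginary quadratic field $k$. Bullach and Hofer prove the $p$-part of the eTNC for $K/k$ at $s=0$ when $p$ splits in $k$, and for the other primes under a hypothesis that follows from $\mu(K)=0$ \cite[Thm.~B and \S\,6.2]{BH}. For elliptic curves over $\Q$, Geng and Zhai \cite{GZ} have recently proved the analogous vanishing at all large primes.

The aim behind this article was to prove Iwasawa's conjecture beyond the abelian case, and \emph{the results fall short of that aim}. They give no new field with $\mu=0$ and no new case of the eTNC. They consist of an unconditional structure theorem, valid without any restriction on the Galois group of $K$, and a Diophantine form of the conjecture.

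Suppose that $\mu_{2p}\subseteq K$, put $K_\infty=K(\mu_{p^\infty})$, and let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K_\infty$ in which all places above $p$ split completely. Let $c=(1-\zeta_j)_j$ for a compatible system of primitive $p^j$-th roots of unity $\zeta_j$, and let $q$ be a power of $p$. If $a\in K^\times$ has trivial Hilbert symbols with $c$, then the cup product defines an element $(a,c)_q$ of $X\otimes\mu_q$.

\begin{thmintro}\label{A}
After replacing $K$ by any sufficiently high layer of $K_\infty/K$, the following holds for every $q$. The symbols $(a,c)_q$ with $a\in K^\times$ form a dense subgroup of $X\otimes\mu_q$.
\end{thmintro}

See Theorem~\ref{density} for a more precise statement. The sequence $c$ does not depend on $K$, the element $a$ stays in one fixed layer, and no span over the Iwasawa algebra is taken.

\begin{thmintro}\label{B}
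The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mu(K)=0$.
\item For every $a\in K_\infty^\times$ there is an integer $t>1$, prime to $p$, with the following property. For all but finitely many $\zeta\in\mu_{p^\infty}$, the cyclotomic unit
\[ 1+\zeta+\dots+\zeta^{t-1} \]
is the norm of a unit of $R[x]/(x^p-a)$, where $R=\cO_{K(\zeta)}[p^{-1},a,a^{-1}]$.
\end{enumerate}
\end{thmintro}

In particular, Iwasawa's conjecture at $p=2$ holds for all number fields if and only if, for every non-zero algebraic number $a$, there is an odd $t>1$ such that
\[ x^2-ay^2=1+\zeta+\dots+\zeta^{t-1} \]
is soluble in $\cO_{\Q(a,\zeta)}[\frac12,a,a^{-1}]$ for all but finitely many $\zeta\in\mu_{2^\infty}$ (Corollary~\ref{all}).

Theorem~\ref{A} is an Iwasawa-theoretic analogue of Lenstra's theorem that $K_2$ of a global field consists of symbols \cite{Le}. The pairing is that of McCallum and Sharifi \cite{MS}, who conjectured that for $\Q(\mu_p)$ it is already surjective on $p$-units. We allow $a$ to involve two auxiliary primes, so we make no claim about that conjecture. The implication (ii)$\,\Rightarrow\,$(i) of Theorem~\ref{B} follows the principle of Thaine \cite{Th} and Rubin \cite{Ru} that units which are norms from many auxiliary extensions bound class groups. Here the auxiliary extensions are Kummer extensions of $K$. The converse implication is Chevalley's argument with ambiguous classes.

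In \S\,2 we define the symbols and recall how to compute them. In \S\,3 we prove Theorem~\ref{A}, and in \S\,4 we deduce Theorem~\ref{B}.

\smallskip\noindent\textbf{\sffamily Notation}\,
For a number field $F$, the letter $\Sigma$ denotes a finite set of places containing the archimedean and $p$-adic ones, and also the set of places above these in any extension. We write $\cO_{F,\Sigma}$ for the ring of $\Sigma$-integers, $\mathrm{Cl}_\Sigma(F)$ for its class group and $A_\Sigma(F)$ for the $p$-part of that group. We write $F_\Sigma$ for the maximal extension of $F$ unramified outside $\Sigma$, and put $G_{F,\Sigma}=\gal{F_\Sigma}{F}$. Group rings act on numbers and ideals by exponents.

\section{Preparations in Iwasawa theory}

Fix a prime $p$, a power $q>1$ of $p$, and a number field $K\supseteq\mu_{2p}$. Then $K_\infty=K(\mu_{p^\infty})$ is the cyclotomic $\Z_p$-extension of $K$. Let $K_n$ be its $n$-th layer, and put $\Gamma=\gal{K_\infty}{K}$ and $\Gamma_n=\gal{K_n}{K}$.

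The residue fields of $K_\infty$ at places prime to $p$ have no extension of degree $p$. Hence class field theory gives
\[ X=\varprojlim_n A_\Sigma(K_n) \]
for every $\Sigma$. This is a finitely generated torsion $\Z_p[[\Gamma]]$-module. Every finite place is finitely decomposed in $K_\infty$, so $X$ is the quotient of the unramified Iwasawa module by a finitely generated $\Z_p$-module. Therefore the following are equivalent (cf.\ \cite[\S\,13.3]{Wa}):
\begin{itemize}
\item $\mu(K)=0$;
\item $X/pX$ is finite;
\item the $p$-ranks of the class groups of the $K_n$ are bounded.
\end{itemize}
In particular, the vanishing of $\mu(K)$ depends only on $K_\infty$.

\subsection{Cup products of $\Sigma$-units}

Let $F\supseteq\mu_q$ be totally imaginary and let $\cO$ be the ring of $\Sigma$-integers of $F_\Sigma$. Write $\delta$ for the connecting maps of the Kummer sequence
\[ 1\to\mu_q\to\cO^\times\xrightarrow{q}\cO^\times\to1. \]
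We use two standard facts \cite[\S\,8.3]{NSW}.
\begin{itemize}
\item There is an isomorphism $\mathrm{Cl}_\Sigma(F)\cong H^1(G_{F,\Sigma},\cO^\times)$. We normalise it so that an ideal $\mathfrak a$ with $\mathfrak a\cO=y\cO$ corresponds to the cocycle $g\mapsto y^{1-g}$.
\item The $p$-part of $H^2(G_{F,\Sigma},\cO^\times)$ injects into the sum of the Brauer groups of the completions at $\Sigma$.
\end{itemize}
They give an exact sequence
\begin{equation}\label{kummer}
0\to A_\Sigma(F)\otimes\mu_q\to H^2(G_{F,\Sigma},\mu_q^{\otimes2})\to\bigoplus_{w\in\Sigma,\,w\nmid\infty}\mu_q .
\end{equation}
It is compatible with enlarging $\Sigma$ and with corestriction, which induces the norm on ideal classes. For $a,b\in\cO_{F,\Sigma}^\times$ put
\[ (a,b)_{F,\Sigma}=\delta a\cup\delta b\in H^2(G_{F,\Sigma},\mu_q^{\otimes 2}). \]
Its image in the last term of (\ref{kummer}) is the family of Hilbert symbols $(a,b)_w$.

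The next lemma is a special case of \cite[Thm.~2.4]{MS}. We include a proof, which also covers $p=2$.

\begin{lem}\label{formula}
Let $a,b\in\cO_{F,\Sigma}^\times$ and suppose that $L=F(b^{1/q})$ has degree $q$ over $F$. Let $\sigma$ generate $\gal LF$ and put $\xi=(b^{1/q})^{\sigma-1}$. Suppose that
\[ a=\NN_{L/F}\,\alpha\qquad\text{and}\qquad \alpha\cO_{L,\Sigma}=\fA^{1-\sigma} \]
for some $\alpha\in L^\times$ and some fractional ideal $\fA$ of $\cO_{L,\Sigma}$. Then $(a,b)_{F,\Sigma}=[\NN_{L/F}\fA]\otimes\xi$.
\end{lem}

\begin{proof}
For $g\in G_{F,\Sigma}$ define $i(g)\in\{0,\dots,q-1\}$ by $g|_L=\sigma^{i(g)}$, so that $\delta b(g)=\xi^{i(g)}$. Choose $r\in\cO^\times$ with $r^q=a$. By the principal ideal theorem there is $\beta\in F_\Sigma^\times$ with $\fA\cO=\beta\cO$. Put
\[ \alpha_g=\prod_{0\le j<i(g)}\alpha^{\sigma^j},\qquad w_g=r^{i(g)}\,\alpha_g^{-1}\,\beta^{1-g}. \]
Since $\alpha_g$ generates $\fA^{1-g}$, the cochain $w$ takes values in $\cO^\times$.

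Let $\epsilon(g,h)=(i(g)+i(h)-i(gh))/q$. The coboundary of $g\mapsto r^{i(g)}$ is $(r^{g-1})^{i(h)}a^{\epsilon(g,h)}$, and that of $g\mapsto\alpha_g$ is $a^{\epsilon(g,h)}$. Hence
\[ (dw)(g,h)=(r^{g-1})^{i(h)}\in\mu_q . \]
Thus $w^q$ is a cocycle and $(a,b)_{F,\Sigma}=\delta(w^q)\otimes\xi$.

It remains to identify the class of $w^q$. Put $D=\sum_{j=0}^{q-1}j\sigma^j$ and $N=\sum_{j=0}^{q-1}\sigma^j$, so that $(\sigma-1)D=q-N$. Then $(\alpha^D)^{g-1}=\alpha_g^q\,a^{-i(g)}$, and so
\[ w_g^q=(\alpha^D\beta^q)^{1-g}. \]
The element $\alpha^D\beta^q$ generates $\fA^{(1-\sigma)D+q}\cO=\fA^N\cO$. Hence $w^q$ represents $[\NN_{L/F}\fA]$.
\end{proof}

\subsection{Norm-coherent sequences}

Let $c=(c_n)_{n\ge0}$ be a norm-coherent sequence with $c_n\in\cO_{K_n}[p^{-1}]^\times$. Let $a\in K^\times$ and choose $\Sigma$ so that $a$ is a $\Sigma$-unit. For $n$ large enough that $\mu_q\subseteq K_n$, the classes $(a,c_n)_{K_n,\Sigma}$ are compatible under corestriction, by the projection formula.

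\begin{definition}
\begin{enumerate}[label=(\alph*)]
\item We call $a$ \emph{admissible} if $(a,c_n)_w=1$ for all large $n$ and all places $w$ of $K_n$. By (\ref{kummer}), the classes above then define an element
\[ (a,c)_q\in\varprojlim_n A_\Sigma(K_n)\otimes\mu_q=X\otimes\mu_q , \]
which does not depend on $\Sigma$.
\item We call $c$ \emph{primitive} if there is a $p$-adic place $w$ of $K_\infty$ such that $c_0$ is not a $p$-th power in $K_{\infty,w}=\bigcup_nK_{n,w}$.
\end{enumerate}
\end{definition}

The admissible elements form a group, on which $a\mapsto(a,c)_q$ is a homomorphism.

Let $p^e$ be the number of $p$-power roots of unity in $K$. The minimal polynomial of $\zeta_{e+n+1}$ over $K_n$ is $x^p-\zeta_{e+n}$. Hence the \emph{cyclotomic sequence} $(1-\zeta_{e+n})_{n\geq 0}$ of $K$ is norm-coherent.

\begin{lem}\label{primitive}
For all large $s$, the cyclotomic sequence of $K_s$ is primitive.
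\end{lem}

\begin{proof}
Put $C=\Q_p(\mu_{p^\infty})$ and let $j>i\ge2$. The only extension of $\Q_p(\zeta_j)$ of degree $p$ inside $C$ is $\Q_p(\zeta_{j+1})$. So an element of $\Q_p(\zeta_j)^\times$ which is a $p$-th power in $C$ is a root of unity times a $p$-th power in $\Q_p(\zeta_j)$, and its valuation is divisible by $p$. The valuation of $(1-\zeta_j)/(1-\zeta_i)$ in $\Q_p(\zeta_j)$ is $1-p^{j-i}$, which is prime to $p$.

The elements $1-\zeta_j$, $j\geq 2$, therefore have pairwise distinct classes in $C^\times/C^{\times p}$. Since $K_{\infty,w}/C$ is finite, Kummer theory shows that only finitely many of these classes become trivial in $K_{\infty,w}$.
\end{proof}

\section{Density of the symbols}

By Lemma~\ref{primitive}, Theorem~\ref{A} is a special case of the following result.

\begin{thm}\label{density}
Let $c$ be a primitive norm-coherent sequence, and let $\overline X$ be the quotient of $X/qX$ by an open $\Gamma$-stable subgroup. Then every element of $\overline X\otimes\mu_q$ is the image of $(a,c)_q$ for an admissible $a\in K^\times$. One can take $a\cO_K=\fl\,\fl'^{-1}$ with $\fl,\fl'$ prime ideals not dividing $p$.
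\end{thm}

\subsection{Two auxiliary fields}

Let $H_\infty/K_\infty$ be the extension with group $\overline X$. It is Galois over $K$ and unramified over $K$ outside $p$.

\begin{lem}\label{H}
For all large $n$ there is a field $H\supseteq K_n$, Galois over $K$, with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $HK_\infty=H_\infty$ and $H\cap K_\infty=K_n$;
\item $H/K_n$ is unramified, and all $p$-adic places split completely in it.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\cong\Z_p$ be the open subgroup of $\gal{H_\infty}{K}$ topologically generated by a lift of a generator of $\Gamma$. For large $n$ the group $Z^{p^n}$ acts trivially on $\overline X$. It is then central, and
\[ \gal{H_\infty}{K_n}=\overline X\times Z^{p^n}. \]
The decomposition groups at the finitely many $p$-adic places of $H_\infty$ are open and meet $\overline X$ trivially. For large $n$ they all contain $Z^{p^n}$, so each meets $\gal{H_\infty}{K_n}$ exactly in $Z^{p^n}$. Take $H$ to be the fixed field of $Z^{p^n}$.
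\end{proof}

Fix such an $n$ with $\mu_q\subseteq K_n$, and identify $\gal H{K_n}$ with $\overline X$. For $\gamma\in\Gamma_n$ put $L_\gamma=K_n((c_n^\gamma)^{1/q})$, and let $\Omega$ be the compositum of the $L_\gamma$. Then $\Omega/K$ is Galois and unramified outside $p$.

\begin{lem}\label{disjoint}
The Kummer map $\gal{\Omega H_\infty}{H_\infty}\to\prod_{\gamma\in\Gamma_n}\mu_q$ is bijective. Consequently $\gal\Omega{K_n}\cong\prod_{\gamma}\mu_q$, and $\Omega$ and $H_\infty$ are linearly disjoint over $K_n$.
\end{lem}

\begin{proof}
By Kummer theory it suffices to show that
\[ (\Z/q)[\Gamma_n]\to H_\infty^\times/H_\infty^{\times q},\qquad \lambda\mapsto c_n^\lambda \]
is injective. Its kernel is an ideal, because $H_\infty/K$ is Galois. Since $\Gamma_n$ is a $p$-group, every non-zero ideal contains $\frac qp\sum_{\gamma}\gamma$.

So if the kernel were non-zero, then $c_0^{q/p}$ would be a $q$-th power in $H_\infty$. As $\mu_{p^\infty}\subseteq H_\infty$, the element $c_0$ would be a $p$-th power in $H_\infty$. But $H_\infty$ embeds over $K_\infty$ into $K_{\infty,w}$ for every $p$-adic place $w$. This contradicts the primitivity of $c$.
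\end{proof}

\subsection{Proof of Theorem \ref{density}}

Fix a generator $\xi$ of $\mu_q$ and an element $x\in\overline X$. We construct $a$ such that $(a,c)_q$ maps to $x\otimes\xi$.

\smallskip\noindent\emph{Construction of $a$.}
By Lemma~\ref{disjoint} there is $\sigma\in\gal\Omega{K_n}$ which multiplies $c_n^{1/q}$ by $\xi$ and fixes $L_\gamma$ for every $\gamma\ne1$. The same lemma gives $\gal{\Omega H}\Omega=\overline X$. Choose an ideal $\fA$ of $\Omega$, prime to $p$, whose Artin symbol in this group is $x$.

Choose an integer $M$ so large that both of the following hold:
\begin{itemize}
\item if $\alpha\in\Omega^\times$ and $\alpha\equiv1\bmod^\times p^M$, then $\NN_{\Omega/K}\alpha$ is a $q$-th power in $K_v$ for all $v\mid p$;
\item the ray class field $\Omega(p^M)$ of $\Omega$ modulo $p^M$ contains $HK_{n+1}$.
\end{itemize}
By Lemmas~\ref{H} and~\ref{disjoint} there is $\tau\in\gal{\Omega(p^M)}\Omega$ which is trivial on $H$ and non-trivial on $K_{n+1}$. Let $\rho\in\gal{\Omega(p^M)}\Omega$ be the Artin symbol of $\fA^{1-\sigma}$. This ideal has trivial norm to $K_n$, and $HK_{n+1}/K_n$ is abelian. Hence $\rho$ is trivial on $HK_{n+1}$.

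By Chebotarev's theorem there are primes $\fL$ and $\fL'$ of $\Omega$, prime to $p$ and of degree one over $K$, with Artin symbols $\tau$ and $\tau\rho$. Then
\begin{equation}\label{alpha}
\fA^{1-\sigma}\,\fL\,\fL'^{-1}=\alpha\cO_\Omega\qquad\text{for some }\alpha\equiv1\bmod^\times p^M .
\end{equation}
Let $\fl$ and $\fl'$ be the primes of $K$ below $\fL$ and $\fL'$, and put
\[ a'=\NN_{\Omega/K_n}\alpha,\qquad a=\NN_{K_n/K}\,a'. \]
Let $\Sigma$ consist of $\fl$, $\fl'$ and the archimedean and $p$-adic places. Then $a'$ is a $\Sigma$-unit and $a\cO_K=\fl\,\fl'^{-1}$.

Since $\Omega H/K$ is Galois, the choice of $\tau$ has two consequences:
\begin{enumerate}[label=(\Roman*)]
\item $\fl$ and $\fl'$ split completely in $\Omega H$;
\item every prime of $K_n$ above $\fl$ or $\fl'$ is inert in $K_{n+1}$, and hence in $K_\infty$.
\end{enumerate}

\smallskip\noindent\emph{Admissibility.}
Let $m\ge n$ and let $w$ be a finite place of $K_m$. If $w\notin\Sigma$, then $w\nmid p$ and both $a$ and $c_m$ are units at $w$, so $(a,c_m)_w=1$. If $w\mid p$, then $a$ is a local $q$-th power and the same conclusion holds.

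Suppose that $w$ lies above $\fl$ or $\fl'$, and let $v$ be the place of $K_n$ below $w$. By (II), the local norm of $c_m$ to $K_{n,v}$ is $c_n$. Hence $(a,c_m)_w=(a,c_n)_v$. This is trivial because, by (I), $c_n$ is a $q$-th power in $K_{n,v}$. Thus $a$ is admissible.

\smallskip\noindent\emph{Computation of the symbol.}
Bilinearity and Galois equivariance give
\begin{equation}\label{sum}
(a,c_n)_{K_n,\Sigma}=\sum_{\gamma\in\Gamma_n}\gamma^{-1}\,(a',c_n^{\gamma})_{K_n,\Sigma}.
\end{equation}
Put $\alpha_\gamma=\NN_{\Omega/L_\gamma}\alpha$, so that $a'=\NN_{L_\gamma/K_n}\alpha_\gamma$. Each $L_\gamma$ has degree $q$ over $K_n$ by Lemma~\ref{disjoint}.

If $\gamma\ne1$, then $\sigma$ belongs to $\gal\Omega{L_\gamma}$, and (\ref{alpha}) shows that $\alpha_\gamma$ is a $\Sigma$-unit. Lemma~\ref{formula}, applied with the unit ideal, shows that the corresponding term of (\ref{sum}) vanishes.

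For $\gamma=1$ we have $\alpha_1\cO_{L_1,\Sigma}=(\NN_{\Omega/L_1}\fA)^{1-\sigma}\cO_{L_1,\Sigma}$. Lemma~\ref{formula} therefore yields
\[ (a,c_n)_{K_n,\Sigma}=[\NN_{\Omega/K_n}\fA]\otimes\xi\quad\in A_\Sigma(K_n)\otimes\mu_q . \]

By (I) and Lemma~\ref{H}, the extension $H/K_n$ is unramified and split at all places of $\Sigma$. So the projection $X\to\overline X$ is the composite of $X\to A_\Sigma(K_n)$ with the Artin map $A_\Sigma(K_n)\to\gal H{K_n}$. The latter sends $[\NN_{\Omega/K_n}\fA]$ to $x$, by the choice of $\fA$. Hence $(a,c)_q$ maps to $x\otimes\xi$. \qed

\begin{cor}
Let $c$ be primitive. Then $\mu(K)=0$ if and only if every element of $X\otimes\mu_p$ is a symbol $(a,c)_p$ with $a\in K^\times$.
\end{cor}

\begin{proof}
The symbols form a countable dense subgroup of $X\otimes\mu_p$. A profinite group is either finite or uncountable.
\end{proof}

\section{Norm equations and the $\mu$-invariant}

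For $\zeta\in\mu_{p^\infty}\setminus\{1\}$ and an integer $t>1$ prime to $p$, write $\varepsilon_t(\zeta)=(1-\zeta^t)/(1-\zeta)$. In this section $q=p$.

\begin{condition}[N]
An element $a\in K_\infty^\times$ satisfies condition (N) if there is an integer $t>1$, prime to $p$, such that for all but finitely many $\zeta\in\mu_{p^\infty}$ the unit $\varepsilon_t(\zeta)$ is the norm of a unit of $R[x]/(x^p-a)$. Here $R=\cO_{K(\zeta)}[p^{-1},a,a^{-1}]$.
\end{condition}

This condition is unchanged if $K$ is replaced by a layer $K_s$, so we may assume that $a\in K$. Let $\Sigma$ consist of the archimedean places, the $p$-adic places and the places at which $a$ is not a unit. If $K(\zeta)=K_n$, then $R=\cO_{K_n,\Sigma}$ and $R[x]/(x^p-a)$ is \'etale over $R$. It is a product of copies of $R$ if $a$ is a $p$-th power in $K_n$. Otherwise it is the ring of $\Sigma$-integers of $K_n(a^{1/p})$.

\subsection{Proof of Theorem \ref{B}}

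\emph{(ii) implies (i).}
By Lemma~\ref{primitive} we may assume that the cyclotomic sequence $c$ of $K$ is primitive. Let $a\in K^\times$ be admissible and let $t$ be as in (N). Since
\[ \varepsilon_{t^k}(\zeta)=\prod_{i=0}^{k-1}\varepsilon_t(\zeta^{t^i}), \]
we may replace $t$ by a power and assume that $t\equiv1\bmod p^e$. There is then an element $\gamma\ne1$ of $\Gamma$ that raises every $p$-power root of unity to the $t$-th power. It satisfies $c_n^{\gamma-1}=\varepsilon_t(\zeta_{e+n})$.

We claim that $(a,c_n^{\gamma-1})_{K_n,\Sigma}=0$ for all large $n$. This is clear if $a$ is a $p$-th power in $K_n$. Otherwise $c_n^{\gamma-1}$ is the norm of a $\Sigma$-unit $u$ of $K_n(a^{1/p})$. The symbol is then the corestriction of $(a,u)_{K_n(a^{1/p}),\Sigma}$, which vanishes because $a$ is a $p$-th power in that field.

It follows that $(\gamma-1)\,(a,c)_p=0$. Thus every symbol $(a,c)_p$ lies in the torsion submodule of the finitely generated $\F_p[[\Gamma]]$-module $X\otimes\mu_p$. This submodule is finite, and by Theorem~\ref{density} it is dense. Hence $X/pX$ is finite and $\mu(K)=0$.

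\smallskip\noindent\emph{(i) implies (ii).}
We may assume that $a\in K$. If $a$ is a $p$-th power in $K_\infty$, then every unit of $R$ is a norm for large $n$, and there is nothing to prove. Otherwise $L=K(a^{1/p})$ is cyclic of degree $p$ over $K$ and linearly disjoint from $K_\infty$. Put $L_n=LK_n$, let $\sigma$ generate $\gal{L_n}{K_n}$, and set
\[ Q_n=\cO_{K_n,\Sigma}^\times\big/\NN_{L_n/K_n}\cO_{L_n,\Sigma}^\times . \]
This is a finite $\F_p[\Gamma_n]$-module. We first bound its dimension independently of $n$.

Let $Q_n^0$ be the subspace of classes that are local norms at all places in $\Sigma$. Its codimension is at most the number of finite places of $K_\infty$ in $\Sigma$, which is finite. A $\Sigma$-unit is automatically a local norm outside $\Sigma$. So, by Hasse's norm theorem, each class in $Q_n^0$ is represented by a norm $\NN_{L_n/K_n}\alpha$. By Hilbert's Theorem 90 for ideals, $\alpha\cO_{L_n,\Sigma}=\fA^{1-\sigma}$ for some $\fA$.

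Conversely, if $\fA^{1-\sigma}=\alpha\cO_{L_n,\Sigma}$, then the class of $\NN_{L_n/K_n}\alpha$ in $Q_n$ depends only on the ideal class of $\fA$. Hence $Q_n^0$ is a quotient of the group of $\sigma$-invariant classes in $\mathrm{Cl}_\Sigma(L_n)$. Its dimension is therefore at most the $p$-rank of the class group of $L_n$.

Now we use Iwasawa's theorem \cite{Iw}: if $K$ is totally imaginary, $L/K$ is cyclic of degree $p$ and $\mu(K)=0$, then $\mu(L)=0$. These $p$-ranks are thus bounded, and there is an integer $B$ with $\dim_{\F_p}Q_n\le B$ for all $n$.

Every $\gamma\in\Gamma$ acts unipotently on $Q_n$, so $\gamma^{p^B}-1=(\gamma-1)^{p^B}$ annihilates $Q_n$. The element of $\Gamma$ that acts on $\mu_{p^\infty}$ by $t=1+p^{e+B}$ is a $p^B$-th power in $\Gamma$, and so acts trivially on every $Q_n$. Applying this to the class of $1-\zeta$, where $K(\zeta)=K_n$, shows that $\varepsilon_t(\zeta)$ is the norm of a $\Sigma$-unit of $L_n$. Hence $a$ satisfies (N). \qed

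\begin{cor}\label{all}
Iwasawa's conjecture at $p$ holds for all number fields if and only if every non-zero algebraic number $a$ satisfies \textup{(N)} over $\Q(a,\mu_{2p})$.
\end{cor}

\begin{proof}
Necessity is immediate from Theorem~\ref{B}. Conversely, a solution of the norm equation over $\Q(a,\zeta)$ is a solution over any larger field. So Theorem~\ref{B} gives $\mu(K)=0$ for every $K\supseteq\mu_{2p}$. Finally, the vanishing of $\mu$ passes to subfields, because the norm maps on class groups between the two towers have cokernels of bounded order.
\end{proof}

\begin{rk}
\begin{enumerate}[label=(\alph*)]
\item If the cyclotomic sequence of $K$ is primitive, the proof shows that it suffices to verify (N) for those $a\in K^\times$ that generate a quotient of two prime ideals.
\item By \cite{FW} and Theorem~\ref{B}, every non-zero element of an abelian number field satisfies (N). For general $a$ we know of no construction of solutions to these norm equations. By Corollary~\ref{all}, such a construction would prove Iwasawa's conjecture.
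\end{enumerate}
\end{rk}

\end{document}
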